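# Supersingular hyperelliptic curves of genus at most 9 in characteristic 2: a proof by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, computer-free proof of the Scholten–Zhu classification of supersingular hyperelliptic curves of genus $g\le 9$ in characteristic 2. One criterion gives both necessity and sufficiency in every genus. It also shows that there are exactly two such curves of genus 9, which answers a question of Scholten and Zhu.

## 1. Introduction

Let $F$ be an algebraically closed field of characteristic 2. A curve is *supersingular* if all its Newton slopes equal $1/2$. Let $\mathcal{HS}_g$ be the locus of supersingular hyperelliptic curves in the moduli space of smooth curves of genus $g$ over $F$. Elliptic curves count as hyperelliptic.

**Theorem 1.** *Let $1\le g\le 9$. A hyperelliptic curve of genus $g$ over $F$ is supersingular if and only if it has an equation $y^2-y=f(x)$ with $f$ as in the table, where the $c_\ell\in F$ are arbitrary. Each curve has only finitely many such equations, and $\mathcal{HS}_g$ has the dimension shown.*

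| $g$ | $f$ | $\dim\mathcal{HS}_g$ |
|---|---|---|
| 1 | $x^3$ | 0 |
| 2 | $x^5+c_3x^3$ | 1 |
| 3 | none | $-\infty$ |
| 4 | $x^9+c_5x^5+c_3x^3$ | 2 |
| 5 | $x^{11}+c_3x^3+c_1x$ | 2 |
| 6 | $x^{13}+c_3x^3+c_1x$ | 2 |
| 7 | none | $-\infty$ |
| 8 | $x^{17}+c_9x^9+c_5x^5+c_3x^3$ | 3 |
| 9 | $x^{19}+c^8x^9+c^3x$ with $c^{20}=c$ | 0 |

*In genus 9 there are exactly two isomorphism classes, given by $f=x^{19}$ and $f=x^{19}+x^9+x$.*

### Previous results

Scholten and Zhu [9] proved the theorem for $g\le8$. For $g=9$ they proved that $\dim\mathcal{HS}_9=0$ and that every supersingular hyperelliptic curve has the displayed form for some $c\in\overline{\mathbb F}_2$. They asked whether the two curves above are the only ones. Their proof has four main ingredients:

- the slope estimates of [8, 10];
- computer searches through "tilings" of integers, with up to 17 terms and for integers as large as $3\cdot2^{43}-8$;
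- in genus 6, an argument suggested by Elkies, which exhibits 196560 minimal vectors in a Mordell–Weil lattice and applies bounds on kissing numbers;
- in genus 9, a separate computation for particular curves over $\mathbb F_4$.

The supersingularity of the families with $g=1,2,4,8$ goes back to van der Geer and van der Vlugt [5]. Blache's theory of $p$-density [1] reproves it for the families with $g=5,6$ by a finite computer search. His congruence for $L$-functions [2, 3] gives the first vertex of the Newton polygon when the first slope is the generic one for the exponents occurring in $f$. In particular it recovers the cases $g=3,7$, which are due to [8].

To my knowledge, [9] is the only previous proof of the whole classification. The 2026 paper [12] quotes it with the genus 9 parameter $c$ still undetermined.

### What is new

We attach to $f$ a sequence of 2-adic integers $r_n$ and prove that the curve is supersingular if and only if $v(r_n)\ge n/2$ for $n\le g$ (Proposition 4). The reason is that every cycle of Dwork's matrix that could produce a slope below $1/2$ passes through one fixed integer (Lemma 3).

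Checking the criterion involves sums of at most three terms for $g\le8$, and at most four for $g=9$. We list them by hand. This replaces all four ingredients above and gives the new condition $c^{20}=c$.

We use no result of the papers just discussed. Apart from textbook facts on curves and their zeta functions, we use the following three results.

1. The Artin–Hasse series $E(x)=\exp\sum_{i\ge0}x^{2^i}/2^i$ has coefficients in $\mathbb Z_2$.
2. The 2-rank of a separable double cover of $\mathbb P^1$ in characteristic 2 is one less than the number of branch points (Deuring–Shafarevich; see [11]).
3. In a smooth projective family of curves in characteristic $p$, the supersingular locus is closed (Grothendieck–Katz [6, §2.3]).

The splitting function and the trace formula are Dwork's [4], and we include their short proofs. The walks of §3 are a form of the tilings of [9] and of the "supports" of [3]. Estimates by binary digit sums, used in §5, go back to Moreno and Moreno [7] and also appear in [9].

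## 2. Normalizing the equation

A supersingular curve has 2-rank zero. If it is hyperelliptic, it therefore has a single branch point, which we put at infinity. It then has an equation $y^2-y=f(x)$ with $f$ a polynomial.

Substitutions $y\mapsto y+h(x)$ remove the constant term and replace $cx^{2^k\ell}$ by $c^{1/2^k}x^\ell$. They lead to a unique polynomial with only odd exponents, the *odd reduction* of $f$. After scaling $x$ we have
$$f=\sum_{\ell\text{ odd},\ \ell\le d}c_\ell x^\ell,\qquad d=2g+1,\qquad c_d=1 .$$
We set $c_\ell=0$ for $\ell>d$.

Put $m=9$ for $g=5,6$, put $m=17$ for $g=9$, and put $m=1$ otherwise. In each case $\binom dm$ is odd. Call $f$ as above *normalized* if $c_m=0$. This is the normalization used in [9].

**Lemma 2.** *A hyperelliptic curve of 2-rank zero and genus $g\le9$ has at least one, and only finitely many, normalized equations.*

*Proof.* Write $f(x+\beta)=\sum_i p_i(\beta)x^i$. Then $\deg p_i\le d-i$, with equality for $i=m$. The coefficient of $x^m$ in the odd reduction of $f(x+\beta)$ is
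$$\sum_{k=0}^4 p_{2^km}(\beta)^{1/2^k}.$$
Its 16th power is a polynomial in $\beta$ of degree exactly $16(d-m)>0$. So it vanishes for a finite nonempty set of $\beta$.

For $g\ge2$ the double cover of $\mathbb P^1$ is unique. Hence every normalized equation of the curve is the odd reduction of some $f(\zeta x+\beta)$, with $\zeta^d=1$ and with $\beta$ in this finite set. For $g=1$ the only normalized polynomial is $x^3$. ∎

The main task is to prove the following.

**Claim.** *A normalized $f$ defines a supersingular curve if and only if it appears in the table of Theorem 1.*

Both conditions define closed subsets of the affine space of normalized polynomials over $\overline{\mathbb F}_2$. Closed subsets with the same $\overline{\mathbb F}_2$-points are equal, and so have the same $F$-points. It therefore suffices to prove the Claim over finite fields.

In §§3–5, let $f\in\mathbb F_q[x]$ be normalized, with $q=2^a$, and let $X$ be the corresponding curve. Put
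$$S=\{\ell:c_\ell\neq0\}.$$
This is a set of odd numbers at most 19, and it does not contain both 17 and 19.

## 3. Walks

Consider two kinds of moves on the positive integers: adding an element of $S$, and halving an even number. A *walk* is a starting integer together with a finite sequence of moves that ends with a halving. We identify walks that differ only in the order of consecutive additions.

The *length* $n$ of a walk is its number of halvings. We always write $s$ for its number of additions. A walk is *closed* if it ends where it starts.

A *loop* is a walk from 2 to 2 in which the move $4\to2$ occurs only at the end. For example, if $5,11\in S$, then
$$2\to1\to12\to6\to3\to8\to4\to2$$
is a loop with $n=5$ and $s=2$.

**Lemma 3.** *A closed walk that uses the move $4\to2$ exactly $e$ times satisfies $n\le 2s+3e$.*

*Proof.* Put $\phi(1)=1$ and $\phi(2)=2$. For $N\ge3$ put
$$\phi(N)=\lfloor\log_2(N/3)\rfloor+\begin{cases}1&\text{if }19\in S\text{ and }N\in\{5,10,20,40,\dots\},\\0&\text{otherwise.}\end{cases}$$
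Every halving lowers $\phi$ by 1, except $4\to2$, which raises it by 2.

An addition $N\to N+\ell$ raises $\phi$ by at most 2, as the following three cases show.

- If $\phi(N)=0$ and $19\notin S$, then $N+\ell\le5+17=22$, so $\phi(N+\ell)\le2$.
- If $\phi(N)=0$ and $19\in S$, then $N\in\{3,4\}$ and $17\notin S$. Thus $N+\ell\le23$ and $N+\ell\ne20$, so $\phi(N+\ell)\le2$.
- If $\phi(N)=h\ge1$, then $N+\ell<6\cdot2^h+19<20\cdot2^h$, so $\phi(N+\ell)\le h+2$.

Summing the changes of $\phi$ around the walk gives $0\le2s-(n-e)+2e$. ∎

For a walk of length $n$ and for $0\le b<n$, let $\nu_{b,\ell}$ be the number of times $\ell$ is added after exactly $b$ halvings. If the walk goes from $j$ to $j$, then
$$\sum_{b,\ell}\nu_{b,\ell}\,\ell\,2^b=j(2^n-1).\tag{1}$$
Conversely, every solution of (1) with $\nu_{b,\ell}\ge0$ and $j\ge1$ defines a closed walk. Indeed, reducing (1) modulo $2,4,\dots,2^n$ shows that each halving is applied to an even number.

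Equation (1) also gives $j\le19s$. So there are only finitely many closed walks with given $n$ and $s$.

## 4. The criterion

Let $v$ be the valuation on $\overline{\mathbb Q}_2$ with $v(2)=1$. Let $W$ be the ring of Witt vectors of $\mathbb F_q$, with Frobenius automorphism $\sigma$. Write $\hat u$ for the Teichmüller lift of $u\in\overline{\mathbb F}_2$.

There is a $\pi\in\mathbb Z_2$ with $v(\pi)=1$ and $\sum_{i\ge0}\pi^{2^i}/2^i=0$. Indeed, for $\pi=2z$ the equation becomes $1+z+2z^3+16z^7+\dots=0$, and Hensel's lemma applies. Put
$$\theta(x)=E(\pi x)=\sum_k\theta_kx^k .$$
Then $\theta_k\in2^k\mathbb Z_2$, with $\theta_0=1$ and $\theta_1=\pi$.

For $u\in\mathbb F_{2^n}$, with $\operatorname{Tr}$ the trace to $\mathbb F_2$, we have
$$\prod_{b=0}^{n-1}\theta\big(\hat u^{2^b}\big)=(-1)^{\operatorname{Tr}u}.\tag{2}$$
To see this, write $\theta(x)^2=\exp\big(2\sum_i(\pi x)^{2^i}/2^i\big)$. The exponent has coefficients in $4\mathbb Z_2$ tending to zero, so we may substitute $x=\hat u^{2^b}$. Since $\sum_b\hat u^{2^{b+i}}$ does not depend on $i$, the left side of (2) has square $\exp(0)=1$. It is congruent to $1+2\operatorname{Tr}u$ modulo 4, which fixes the sign.

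Define the *weight* of a walk to be
$$\prod_{b,\ell}\theta_{\nu_{b,\ell}}\,\hat c_\ell^{\,2^b\nu_{b,\ell}}\in 2^sW .$$
Let $r_n\in W$ be the sum of the weights of all loops of length $n$. Let $\tau_n$ be the same sum over all closed walks of length $n$. Both sums converge, by the last remark of §3.

**Proposition 4.** *The curve $X$ is supersingular if and only if $v(r_n)\ge n/2$ for $1\le n\le g$.*

*Proof.* Let $L(T)=\prod_{i=1}^{2g}(1-\alpha_iT)$ be the numerator of the zeta function of $X$. The Newton slopes are the numbers $v(\alpha_i)/a$. By the functional equation, the slopes $\lambda$ and $1-\lambda$ have the same multiplicity.

*Step 1: the trace formula.* Put $\Theta_b(x)=\prod_{\ell\in S}\theta(\hat c_\ell^{\,2^b}x^\ell)$, which depends only on $b$ modulo $a$. If $a\mid n$, then (2) gives
$$\#X(\mathbb F_{2^n})-2^n-1=\sum_{u\in\mathbb F_{2^n}}(-1)^{\operatorname{Tr}f(u)}=\sum_{u\in\mathbb F_{2^n}}\ \prod_{b=0}^{n-1}\Theta_b\big(\hat u^{2^b}\big).$$
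Expand the product. The constant term contributes $2^n$. For $N>0$, the sum $\sum_u\hat u^N$ equals $2^n-1$ if $2^n-1$ divides $N$, and is zero otherwise. So (1) gives
$$\#X(\mathbb F_{2^n})-2^n-1=2^n+(2^n-1)\tau_n.\tag{3}$$

Define a matrix $A$ indexed by $(\mathbb Z/a)\times\mathbb Z_{>0}$. Its entry in row $(b,j)$ and column $(b+1,i)$ is the coefficient of $x^{2i-j}$ in $\Theta_b$, and all other entries are zero. An entry thus records the ways of going from $j$ to $i$ by some additions followed by one halving.

If $a\nmid n$, then $\operatorname{tr}A^n=0$. If $a\mid n$, the diagonal entries of $A^n$ at the indices $(0,j)$ sum to $\tau_n$, and cyclic symmetry gives $\operatorname{tr}A^n=a\tau_n$. Put
$$D(T)=\det(1-TA)=\exp\Big(-\sum_{n\ge1}\operatorname{tr}(A^n)\,T^n/n\Big)\in1+TW[[T]].$$
Here and in Step 2, determinant identities are applied to the finite truncations $j\le J$, and then $J\to\infty$ coefficient by coefficient. The limits exist for the same reason that $r_n$ and $\tau_n$ converge.

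The left side of (3), for $n=ak$, is the coefficient of $T^k/k$ in $\log L(T)$. Hence
$$L(T^a)=\frac{D(T)}{(1-(2T)^a)\,D(2T)}.\tag{4}$$

*Step 2: only loops matter.* Let $\mathcal G$ be the multiplicative group of series $1+\sum_{n\ge1}\gamma_nT^n\in W[[T]]$ with $v(\gamma_n)\ge n/2$ for all $n$. The denominator of (4) lies in $\mathcal G$.

List the $a$ indices $(b,2)$ first, and write $A=\begin{pmatrix}A_0&U\\V&B\end{pmatrix}$ accordingly. The Schur complement formula gives
$$D(T)=\det(1-TB)\,\det(1-R(T)),\qquad R(T)=TA_0+T^2U(1-TB)^{-1}V .$$

Write $R(T)=\sum_{n\ge1}R_nT^n$. Then $R_n$ records the walks of length $n$ that start at 2 and in which only the last halving lands on 2. These are the loops. So $R_n$ is the $a\times a$ matrix with entry $\sigma^b(r_n)$ in position $(b,b+n)$ for each $b\in\mathbb Z/a$, and zeros elsewhere.

The coefficient of $T^n$ in $\det(1-TB)$ is a signed sum of products over disjoint cycles of $B$ of total length $n$. The walks recorded by these cycles never use $4\to2$. By Lemma 3 they have at least $n/2$ additions in total. Thus $\det(1-TB)\in\mathcal G$, and
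$$L(T^a)=G(T)\det(1-R(T))\qquad\text{with }G\in\mathcal G.\tag{5}$$

*Step 3: the first slope.* Suppose first that $v(r_n)\ge n/2$ for all $n$. Then $L(T^a)\in\mathcal G$ by (5), so all slopes are at least $1/2$. By symmetry, $X$ is supersingular.

Suppose instead that $v(r_n)<n/2$ for some $n$. Lemma 3 gives $v(r_n)\ge(n-3)/2$ for all $n$. So the minimum
$$\lambda=\min_n v(r_n)/n<1/2$$
exists and is attained only finitely often. Let $\mu$ be the largest $n$ attaining it.

Choose $\rho\in\overline{\mathbb Q}_2$ with $v(\rho)=\lambda$, and put $T=Z/\rho$ in (5). Both $G$ and $R$ become series in $Z$ with integral coefficients. Modulo the maximal ideal, $G$ becomes 1, and $R$ becomes a matrix polynomial of degree $\mu$. Its leading coefficient has exactly one nonzero entry in each row and column, so it is invertible.

Hence $\prod_i(1-\alpha_i\rho^{-a}Z^a)$ has integral coefficients, and its reduction has degree exactly $a\mu$. This says that the slope $\lambda$ has multiplicity $\mu$. The slope $1-\lambda$ has the same multiplicity, so $\mu\le g$. Thus $X$ is not supersingular, and the inequality in the proposition fails at $n=\mu\le g$. ∎

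## 5. Proof of the Claim

Call a loop *cheap* if $s<n/2$. Only cheap loops affect the inequality $v(r_n)\ge n/2$.

Call a loop *simple* if no two of its additions are consecutive. In a simple loop each addition is followed by a halving, so it is made at an odd number. The loop therefore begins with $2\to1$ and is determined by the list $(\ell_1,\dots,\ell_s)$ of numbers added. There are odd numbers $j_t$ and exponents $k_t\ge1$ with
$$j_0=j_s=1,\qquad j_{t-1}+\ell_t=2^{k_t}j_t,\qquad n=k_1+\dots+k_s .$$
The sum $j_{t-1}+\ell_t$ lies in $\{4,8,16,\dots\}$ exactly when $t=s$. The *monomial* of the loop is
$$M=c_{\ell_1}\,c_{\ell_2}^{2^{k_1}}\,c_{\ell_3}^{2^{k_1+k_2}}\cdots,$$
and its weight is $\pi^s\hat M^2$. The example in §3 is the loop $(11,5)$, with monomial $c_{11}c_5^4$.

Reducing $r_n/\pi^s$ modulo 2 gives the following test.

> **Test.** Let $s<n/2$. Suppose that every loop of length $n$ has at least $s$ additions, and that those with exactly $s$ are simple. Let $P_{n,s}$ be the sum of the monomials of the latter. Then $v(r_n)\ge s+1$ if and only if $P_{n,s}=0$. So $v(r_n)\ge n/2$ implies $P_{n,s}=0$, and the converse holds when $n\le2s+2$.

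### 5.1. Genus 1, 2, 3, 4 and 7

Every loop has $s\ge1$, so no loop of length at most 2 is cheap. A loop with one addition has $\ell_1=2^n-1$. Hence
$$P_{3,1}=c_7,\qquad P_{4,1}=c_{15}.$$
By Proposition 4, $X$ is always supersingular for $g=1,2$ and never for $g=3,7$. For $g=4$ it is supersingular exactly when $c_7=0$. This proves the Claim in these genera.

In the remaining genera, the conditions for $n\le4$ say that $7,15\notin S$. We assume this from now on.

### 5.2. Loops with two or three additions

Let $w(N)$ be the number of ones in the binary expansion of $N$. This function is subadditive. By (1), a loop expresses $2(2^n-1)$, which has $n$ ones, as a sum of $s$ terms $\ell2^b$. Since $w(\ell)\le3$ for $\ell\in S$,
$$n\le w(\ell_1)+\dots+w(\ell_s)\le3s.\tag{6}$$
Two consecutive additions $\ell,\ell'$ have the same $b$, so they merge into one term $(\ell+\ell')2^b$. An even number at most 38 has at most four ones. So a loop that is not simple satisfies
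$$n\le3(s-2)+w(\ell+\ell')\le3s-2.\tag{7}$$

By (6) and (7), the Test applies to $(n,s)=(5,2),(6,2),(8,3),(9,3)$. We now find the simple loops of these types. Their first step is of one of two kinds:

- $k_1=2$, and $(\ell_1,j_1)$ is $(11,3)$ or $(19,5)$;
- $k_1=1$, and $\ell_1=2j_1-1$ with $j_1\in\{1,3,5,7,9\}$.

In both cases $j_1+\ell_2\le28$.

*Two additions, $n\ge5$.* Here $\ell_2=2^{k_2}-j_1$ with $k_2\le4$. The possible pairs $(k_1,k_2)$ are as follows.

- The pair $(2,3)$ gives the loops $(11,5)$ and $(19,3)$.
- The pair $(1,4)$ gives $(5,13)$, $(9,11)$ and $(13,9)$. The candidates $(1,15)$ and $(17,7)$ are excluded.
- The pair $(2,4)$ gives $(11,13)$ and $(19,11)$.

*Three additions, $n\ge8$.* Now $j_1+\ell_2\notin\{4,8,16\}$. So $k_2\le3$, with equality only if $j_1+\ell_2=24$. If $k_3\ge5$, then $j_2\ge13$. This forces $j_1+\ell_2=26$, $j_1\ge7$ and $(k_1,k_2,k_3)=(1,1,5)$, which has $n=7$. So $k_3\le4$, and four triples remain. Discarding the sums $5+7$, $5+15$ and $9+15$, we get:

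| $(k_1,k_2,k_3)$ | $j_1+\ell_2$ | loops |
|---|---|---|
| $(2,2,4)$ | $3+9$ or $3+17$ | $(11,9,13)$, $(11,17,11)$ |
| $(1,3,4)$ | $5+19$ or $7+17$ | $(9,19,13)$, $(13,17,13)$ |
| $(2,3,3)$ | $5+19$ | $(19,19,5)$ |
| $(2,3,4)$ | $5+19$ | $(19,19,13)$ |

A listed loop that uses a number outside $S$ does not occur, but then its monomial is zero. So in all cases
$$\begin{aligned}
P_{5,2}&=c_{11}c_5^4+c_{19}c_3^4+c_5c_{13}^2+c_9c_{11}^2+c_{13}c_9^2,\\
P_{6,2}&=c_{11}c_{13}^4+c_{19}c_{11}^4,\\
P_{8,3}&=c_{11}c_9^4c_{13}^{16}+c_{11}^{17}c_{17}^4+c_9c_{19}^2c_{13}^{16}+c_{13}^{17}c_{17}^2+c_{19}^5c_5^{32},\\
P_{9,3}&=c_{19}^5c_{13}^{32}.
\end{aligned}$$

### 5.3. Genus 5, 6 and 8

**Genus 5.** Here $c_{11}=1$ and $c_9=0$. By Proposition 4 and the Test, $X$ is supersingular if and only if $P_{5,2}=c_5^4$ vanishes.

**Genus 6.** Here $c_{13}=1$ and $c_9=0$. The curve is supersingular if and only if $P_{6,2}=c_{11}$ and $P_{5,2}=c_{11}c_5^4+c_5$ both vanish. This means $c_{11}=c_5=0$.

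**Genus 8.** Here $c_{17}=1$ and $c_1=0$. If $X$ is supersingular, then $P_{6,2}=0$ gives $c_{11}c_{13}=0$. Then $P_{8,3}=0$ gives $c_{11}^{17}=c_{13}^{17}$. So $c_{11}=c_{13}=0$, and $S\subseteq\{3,5,9,17\}$.

Conversely, each of $3,5,9,17$ has two binary ones. For such $S$, (6) gives $n\le2s$, so no loop is cheap and $X$ is supersingular.

### 5.4. Genus 9

Here $c_{19}=1$ and $c_{17}=0$. If $X$ is supersingular, the vanishing of $P_{9,3}$, $P_{6,2}$, $P_{5,2}$ and $P_{8,3}$ gives, in turn,
$$c_{13}=0,\qquad c_{11}=0,\qquad c_3=0,\qquad c_5=0 .$$
So we may assume $S\subseteq\{1,9,19\}$. We find all cheap loops of length at most 9. They have $s\le4$.

*They are all simple.* The possible sums $\ell+\ell'$ are $2,10,18,20,28,38$. Of these, 28 and 38 have three binary ones and the rest have fewer. By (7), a loop that is not simple has $n\le3s-3$. If it is cheap, then $s=4$ and $n=9$, and equality holds in this bound. So $\ell+\ell'\in\{28,38\}$, and the other two additions are both 19. Equation (1) becomes
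$$1022=19\,(2^b+2^{b'})+(\ell+\ell')\,2^{b''}.$$
The value 38 is impossible because $19\nmid1022$. The value 28 is impossible because $7\mid1022$, whereas no sum of two powers of 2 is divisible by 7.

*The simple loops* can be read from the following values of $j+\ell$.

| | $j=1$ | $j=3$ | $j=5$ | $j=7$ | $j=11$ | $j=13$ |
|---|---|---|---|---|---|---|
| $\ell=1$ | $2$ | $4$ | $2\cdot3$ | $8$ | $4\cdot3$ | $2\cdot7$ |
| $\ell=9$ | $2\cdot5$ | $4\cdot3$ | $2\cdot7$ | $16$ | $4\cdot5$ | $2\cdot11$ |
| $\ell=19$ | $4\cdot5$ | $2\cdot11$ | $8\cdot3$ | $2\cdot13$ | $2\cdot15$ | $32$ |

There are six possible sequences $j_0,\dots,j_s$ with $s\le4$. For each, the greatest length is attained by exactly one choice of the $\ell_t$.

| $j_0,\dots,j_s$ | $s$ | greatest $n$ | cheap loop | monomial |
|---|---|---|---|---|
| $1,5,3,1$ | 3 | $2+3+2=7$ | $(19,19,1)$ | $c_1^{32}$ |
| $1,5,7,1$ | 3 | $2+1+4=7$ | $(19,9,9)$ | $c_9^{12}$ |
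| $1,1,5,3,1$ | 4 | $8$ | none | |
| $1,1,5,7,1$ | 4 | $8$ | none | |
| $1,5,3,3,1$ | 4 | $2+3+2+2=9$ | $(19,19,9,1)$ | $c_9^{32}c_1^{128}$ |
| $1,5,7,13,1$ | 4 | $2+1+1+5=9$ | $(19,9,19,19)$ | $c_9^4$ |

Apply the Test to $(n,s)=(7,3)$ and $(9,4)$. By Proposition 4, $X$ is supersingular if and only if
$$c_1^{32}=c_9^{12}\qquad\text{and}\qquad c_9^{32}c_1^{128}=c_9^4 .$$
Write $c_9=c^8$. The first equation says $c_1=c^3$. The second then says $c^{640}=c^{32}$, that is, $c^{20}=c$. This completes the proof of the Claim. ∎

## 6. End of the proof of Theorem 1

The Claim and Lemma 2 give the classification and show that each curve has only finitely many equations in the table. For each nonempty row, the parameter space therefore maps onto $\mathcal{HS}_g$ with finite fibres. This gives the dimensions.

Finally, let $g=9$. If $c^{20}=c$ and $c\ne0$, then $c^{19}=1$. The substitution $x\mapsto c^{-3}x$ turns $x^{19}+c^8x^9+c^3x$ into $x^{19}+x^9+x$.

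The coefficient of $x^{17}$ in the odd reduction of $(x+\beta)^{19}$ is $\beta^2$. By the proof of Lemma 2, the curve $y^2-y=x^{19}$ therefore has no other normalized equation. Hence the two curves are not isomorphic. ∎
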